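# Church synthesis over continuous time: a short reduction to the Büchi–Landweber theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabinovich and Fattal proved that it is decidable whether a monadic second-order specification of finitely variable real-time signals is realized by a causal operator. We give a short proof. We add two moves, *tick* and *skip*, to Church's discrete game, and translate causal operators directly into winning strategies and back. The only outside results needed are the classical discrete-time theorems of Büchi and of Büchi and Landweber. For specifications given by deterministic parity automata, the proof gives a polynomial-time reduction to parity games.

## 1. Introduction

A *signal* over a finite alphabet $\Sigma$ is a function $S:[0,\infty)\to\Sigma$ for which there is an unbounded sequence $0=t_0<t_1<\cdots$ such that $S$ is constant on each open interval $(t_n,t_{n+1})$. We call such a sequence a *grid* for $S$. A *jump* of $S$ is a point $t>0$ with no neighbourhood on which $S$ is constant. A signal has finitely many jumps in each bounded interval.

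An operator $F$ from signals over $A$ to signals over $B$ is *causal* if $F(X)(t)$ depends only on the restriction of $X$ to $[0,t]$. A relation $\Psi$ between signals is *realizable* if some causal $F$ satisfies $\Psi(X,F(X))$ for all $X$.

Formulas of monadic second-order logic of order (MSO) are interpreted in $([0,\infty),<)$, with set variables ranging over signals over $\{0,1\}$. Larger alphabets are coded by tuples of set variables.

**Theorem 1** (Rabinovich and Fattal [RF25]). *It is decidable whether a given MSO formula $\Psi(X,Y)$ is realizable.*

### Previous work

Büchi and Landweber [BL69] solved the problem in discrete time. Jenkins, Ouaknine, Rabinovich and Worrell [JORW11] decided realizability by *MSO-definable* operators on right-continuous signals. In continuous time, definable operators are strictly weaker than arbitrary causal ones [RF25].

The proof of Theorem 1 in [RF25, §§5–6] passes through three games with real-valued moves, in which the output player proposes whole infinite signals. A finite-index congruence and Ramsey's theorem reduce these proposals to a triply exponential family of ultimately periodic words. Strategies are normalized three times: to simple ones, to almost positional ones (using determinacy of a timed game), and to a fixed time scale. The remaining strategies are tested by a cycle criterion. The argument is given for right-continuous signals and outlined for general signals.

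Fattal [Fat23], whose work I know only through the summary in [RF25, §7], uses games in which the output player chooses a letter and its duration. For deterministic parity automata he obtains an NP upper bound, and for deterministic Büchi automata a polynomial algorithm. Polynomial time for three priorities is left open in [RF25, §7]. I know of no other proofs.

### What is new

We show that realizability is equivalent to winning a single **untimed game with finitely many possible moves** (Theorem 2). The proof is one direct simulation in each direction, and it handles general signals at once. It uses no automata, Ramsey argument, determinacy or normal form for strategies. It does not even need the specification to be definable.

For an MSO specification the game is $\omega$-regular, so Theorem 1 follows. Sections 2–4 contain the whole proof. Section 5 derives two consequences, including polynomial time for every fixed number of priorities.

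### Credit for ideas

The coding of signals by words, and Lemma 3, are due to Rabinovich [Rab02]; a proof is included. Two devices come from [RF25]: delays of length $2^{-n}$, and evaluating an operator on the input frozen at its current value.

The winning condition and the priority bookkeeping in Corollary 4 are modelled on the "tick and blame" treatment of time divergence by de Alfaro et al. [AFHMS03]; see also [CHP11]. There, ticks come from a clock and are analysed through clock regions. Here a tick is a free declaration by one player, and the game has no clocks.

## 2. The game

The *code* of a signal $S$ along a grid $(t_n)$ is the $\omega$-word
$$S(t_0)\;\;S(t_0,t_1)\;\;S(t_1)\;\;S(t_1,t_2)\;\cdots,$$
where $S(t_n,t_{n+1})$ denotes the value of $S$ on that open interval. Its letters are alternately *point letters* and *interval letters*. A pair of signals $(X,Y)$ is regarded as one signal over $A\times B$.

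An $\omega$-language $W$ *describes* a property of signals if, for every signal $S$ and every code $w$ of $S$, the signal $S$ has the property exactly when $w\in W$.

For $W\subseteq(A\times B)^\omega$, the game $G(W)$ is played by Input (she) and Output (he). Round $n=0,1,2,\dots$ has two steps.

1. **Point step.** Input plays $x_n\in A$ and Output replies with $y_n\in B$. If $n>0$, Input may instead **skip**. Then Output has no reply, and we set $(x_n,y_n)=(a_{n-1},b_{n-1})$.
2. **Interval step.** Input plays $a_n\in A$. Output replies with $b_n\in B$ and decides whether to **tick**.

The *word of the play* is $(x_0,y_0)(a_0,b_0)(x_1,y_1)(a_1,b_1)\cdots$. Input is *eventually idle* if, from some round on, she never skips and plays the same letter at every step. Output wins the play if both of the following hold.

- **(W1)** If Input is eventually idle, then there are infinitely many ticks.
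- **(W2)** If there are infinitely many ticks, then the word of the play is in $W$.

By ticking infinitely often, Output concedes that time diverges, and he must then meet the specification. He may withhold this concession only if Input keeps acting forever. A skip models an input that changes just *after* an instant, so that Output has no warning *at* that instant.

**Theorem 2.** *Let $\Psi$ be any relation between signals that is described by a language $W$. Then $\Psi$ is realizable if and only if Output has a winning strategy in $G(W)$.*

*Example.* Let $A=B=\{0,1\}$, and let $\Psi$ say that some jump of $Y$ is not a jump of $X$. In the ordinary discrete game with winning set $W$, Input wins by changing her letter at every step. In $G(W)$, Output wins. He alternates the $b_n$, and he ticks in every round from the first $n$ with $a_{n-1}=x_n=a_n$ onward. So $\Psi$ is realizable, and the ordinary game gives the wrong answer.

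## 3. Proof of Theorem 2

### From an operator to a strategy

Let $F$ be a causal operator realizing $\Psi$. During the play, Output privately chooses times $0=t_0<t_1<\cdots$ and builds a function $X$ by setting
$$X(t_n)=x_n,\qquad X=a_n\ \text{ on }(t_n,t_{n+1}).$$
In round $n$ he plays as follows.

- **Point step.** Unless Input skips, he replies $y_n=F(X)(t_n)$. This is well defined by causality, since $X$ is already fixed on $[0,t_n]$.
- **Interval step.** Let $X_n$ be the signal equal to $X$ on $[0,t_n]$ and to $a_n$ afterwards. Let $s_n$ be the largest $s\in(t_n,t_n+1]$ such that $F(X_n)$ is constant on $(t_n,s)$. He replies with this constant as $b_n$. He ticks if and only if $t_n$ exceeds the number of his earlier ticks.
- **Next time.** If Input opens round $n+1$ with a skip, he sets $t_{n+1}=(t_n+s_n)/2$. Otherwise he sets $t_{n+1}=s_n$.

By the ticking rule, there are infinitely many ticks if and only if $t_n\to\infty$.

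*(W1) holds.* Suppose Input is idle from round $N$ on. For $n\ge N$ we have $X_n=X_N$ and $t_{n+1}=s_n$. Hence $t_{n+1}$ is either $t_n+1$ or a jump of the fixed signal $F(X_N)$. A bounded increasing sequence can take only finitely many steps of each kind, so $t_n\to\infty$.

*(W2) holds.* Suppose $t_n\to\infty$. Then $X$ is a signal. It agrees with $X_n$ on $[0,t_{n+1})$, so by causality $F(X)=b_n$ on $(t_n,t_{n+1})$.

If Input skips in round $n+1$, then $X$ and $X_n$ also agree at $t_{n+1}$, and $t_{n+1}<s_n$. Thus $F(X)(t_{n+1})=b_n=y_{n+1}$. In a round $n$ without a skip, $F(X)(t_n)=y_n$ by definition. The word of the play is therefore a code of $(X,F(X))$, and so it lies in $W$.

### From a strategy to an operator

Let $\sigma$ be a winning strategy for Output. Given a signal $X$, we construct a play following $\sigma$, together with times $0=t_0<t_1<\cdots$. Input opens with $x_0=X(0)$. After the point step of round $n$, we continue as follows.

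- **Interval step.** Input plays as $a_n$ the value of $X$ just after $t_n$, and $\sigma$ replies. Set the *deadline*
$$d_n=\begin{cases}t_n+1&\text{if $\sigma$ ticks in round $n$,}\\ t_n+2^{-n}&\text{otherwise.}\end{cases}$$
- **Next time.** Let $t_{n+1}$ be the largest $t\in(t_n,d_n]$ such that $X$ is constant on $(t_n,t)$.
- **Next point step.** If $t_{n+1}<d_n$ and $X(t_{n+1})=a_n$, Input skips. Otherwise she plays $X(t_{n+1})$, and $\sigma$ replies. In both cases $x_{n+1}=X(t_{n+1})$.

Define $F(X)(t_n)=y_n$, and $F(X)=b_n$ on $(t_n,t_{n+1})$.

*$F(X)$ is a signal.* We must show that $t_n\to\infty$. Suppose the $t_n$ are bounded. Then for all large $n$ the point $t_{n+1}$ is not a jump of $X$. For these $n$, maximality gives $t_{n+1}=d_n$, so Input does not skip in round $n+1$. Moreover $a_n=x_{n+1}=a_{n+1}$. Thus Input is eventually idle, and by (W1) there are infinitely many ticks. But then $t_{n+1}=d_n=t_n+1$ infinitely often, a contradiction.

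*$\Psi(X,F(X))$ holds.* Since $t_n\to\infty$ and $\sum 2^{-n}<\infty$, there are infinitely many ticks. By (W2), the word of the play is in $W$. This word is a code of $(X,F(X))$.

*$F$ is causal.* The value $F(X)(0)$ is the reply of $\sigma$ to $X(0)$. Fix $t>0$. By induction, the restriction of $X$ to $[0,t)$ determines all rounds $n$ with $t_n<t$, together with their times. Indeed, it determines round $0$. Given the rounds up to $n$, it determines whether $t_{n+1}<t$, and if so it determines $t_{n+1}$ and both of Input's moves in round $n+1$.

Let $n$ be the last such round, so that $t_n<t\le t_{n+1}\le d_n$. There are two cases.

- If $t<d_n$ and $X(t)=a_n$, then either $t<t_{n+1}$, or $t=t_{n+1}$ and Input skips. Either way $F(X)(t)=b_n$.
- Otherwise $t=t_{n+1}$ and Input does not skip. Then $F(X)(t)$ is the reply of $\sigma$ to the move $X(t)$ after round $n$.

So $F(X)(t)$ is determined by the restriction of $X$ to $[0,t]$. ∎

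## 4. Proof of Theorem 1

A language is *$\omega$-regular* if a Büchi automaton accepts it. We use two classical results about discrete time.

- **Büchi [Büc62].** The $\omega$-regular languages are effectively closed under Boolean operations and letter-to-letter projections.
- **Büchi–Landweber [BL69].** Suppose two players alternately choose letters from finite alphabets, and the second player wins when the resulting sequence lies in a given $\omega$-regular language. It is decidable whether he has a winning strategy. If he does, a finite-state one can be computed.

**Lemma 3** ([Rab02]). *From an MSO formula $\psi(Z_1,\dots,Z_k)$ one can compute an $\omega$-regular language $W_\psi$ over $\{0,1\}^k$ that describes it.*

*Proof.* Singletons are signals, so first-order variables can be replaced by set variables as usual. This leaves three kinds of atomic formula, each described by an $\omega$-regular condition on codes.

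- "$Z\subseteq Z'$": every position carrying $Z$ carries $Z'$.
- "$Z$ is a singleton": exactly one position carries $Z$, and it is a point position.
- "Some point of $Z$ precedes some point of $Z'$": there are positions $i$ carrying $Z$ and $j$ carrying $Z'$ such that $i<j$, or $i=j$ is an interval position.

Boolean connectives correspond to Boolean operations on languages. It remains to treat $\psi=\exists Z\,\varphi$. Let $V$ be the projection of $W_\varphi$ that erases the component $Z$.

A *refinement* of a word $w$ replaces each interval letter by an odd number of copies of itself, where the number may depend on the position. If $w$ codes $S$ along a grid $\tau$, its refinements are exactly the codes of $S$ along grids containing $\tau$.

If $S$ satisfies $\psi$ with witness $Z$, the union of $\tau$ and a grid for $Z$ is a grid for $(S,Z)$. Hence some refinement of $w$ lies in $V$. Conversely, a refinement in $V$ codes $S$ along some grid, and the erased component defines a witness $Z$ along that grid. So we may take $W_\psi$ to be the set of words that have a refinement in $V$.

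To recognize this set, simulate a Büchi automaton for $V$ with acceptance on transitions, keeping track of the parity of the position. On a point letter, take one of its transitions. On an interval letter $c$, follow in a single step any path labelled by an odd power of $c$. This step is accepting if the path contains an accepting transition. The possible steps are computable by reachability in a finite graph. ∎

**Proof of Theorem 1.** Compute $W=W_\Psi$ by Lemma 3. View $G(W)$ as a game in which Input chooses from $A\cup\{\mathrm{skip}\}$ and Output from $B\times\{0,1\}$, the bit indicating a tick. Replies to skips and bits at point steps are ignored, and an illegal skip loses for Input.

An automaton can reconstruct the word of the play by remembering the last interval letter. The conditions "eventually idle" and "infinitely many ticks" are also $\omega$-regular. So the set of plays won by Output is effectively $\omega$-regular.

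The Büchi–Landweber theorem decides whether Output has a winning strategy. By Theorem 2, this decides whether $\Psi$ is realizable. ∎

The proof also synthesizes an implementation: a finite-state strategy driven by a timer, which in round $n$ is set to $1$ or $2^{-n}$.

## 5. Two consequences

### Complexity

A parity automaton accepts a word when the largest priority seen infinitely often on its run is even. We use the same convention for parity games.

**Corollary 4.** *Suppose $\Psi$ is described by the language $W$ of a given deterministic parity automaton with $m$ states and priorities in $\{0,\dots,d\}$. In polynomial time one can construct a parity game that Output wins if and only if $\Psi$ is realizable. It has $O(m(d+1)|A|^2|B|)$ positions and edge priorities in $\{1,\dots,d+2\}$.*

*Proof.* Play $G(W)$ on positions that record:

- the automaton's state on the word so far;
- the largest automaton priority $p$ seen since the last tick;
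- the last letter of the word, Input's last move, and the stage of the round.

A move on which Output ticks gets priority $p+2$, after which $p$ is reset to $0$. A move of Input that differs from her previous move gets priority $2$. All other moves get priority $1$.

If there are infinitely many ticks, the largest recurring priority is that of the automaton's run plus $2$. It is even exactly when the word of the play is in $W$. If there are finitely many ticks, the largest recurring priority is $1$ when Input is eventually idle, and $2$ otherwise. So the parity condition is equivalent to the conjunction of (W1) and (W2), and Theorem 2 applies. ∎

Parity games are solvable in polynomial time for each fixed number of priorities [Jur00], and in quasi-polynomial time in general [CJKLS17]. The same bounds therefore hold for realizability. This answers the three-priority question of [RF25, §7] for automata that accept exactly the codes of the signal pairs satisfying the specification, as the automata in the proofs of [RF25] do.

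A recent preprint [SP26] states a polynomial-time algorithm for all parity games. With Corollary 4, it would give polynomial time without a bound on $d$. Nothing above depends on it.

### Right-continuous signals

The right-continuous version of Theorem 1, proved separately in [RF25, §5], follows from the general one.

**Corollary 5.** *Realizability remains decidable when inputs, outputs and set quantifiers range over right-continuous signals only.*

*Proof.* Right continuity is first-order definable. Let $\Psi'$ say: if $X$ is right-continuous, then so is $Y$, and $\Psi(X,Y)$ holds with set quantifiers restricted to right-continuous signals. An operator realizing $\Psi'$ restricts to one realizing $\Psi$ over right-continuous signals.

Conversely, let $F$ realize $\Psi$ over right-continuous signals. If $X$ is right-continuous, put $\hat X=X$. Otherwise put $\hat X(t)=X(\min(t,s))$, where $s$ is the first point at which $X$ is not right-continuous. Then $\hat X$ is right-continuous. The map $X\mapsto\hat X$ is causal, because the restriction of $X$ to $[0,t]$ determines whether such an $s<t$ exists and, if so, its value. Hence $X\mapsto F(\hat X)$ realizes $\Psi'$. Now apply Theorem 1 to $\Psi'$. ∎
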